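# Edge separators of $K_t$-minor-free graphs with almost linear dependence on $t$

Claude

*Autonomous unpublished manuscript*

## 1. Results and previous work

Graphs are finite and simple unless stated otherwise. Let $w:V(G)\to[0,\frac12]$ have total weight 1. A *balanced edge separator* is a set $F\subseteq E(G)$ such that every component of $G-F$ has weight at most $\frac12$. Let $f(t)$ be the least number such that every such weighted $K_t$-minor-free graph, with $n$ vertices and maximum degree $\Delta$, has a balanced edge separator of size at most $f(t)\sqrt{\Delta n}$.

**Previous work** (cited from memory). Extending results of Diks, Djidjev, Sýkora and Vrťo for planar graphs, and of Sýkora and Vrťo for bounded genus, Joret, Lochet and Seweryn [JLS] proved $f(t)=O(t^2(\log t)^{1/4})$.

For vertex separators, the $t^{3/2}\sqrt n$ bound of Alon, Seymour and Thomas has been improved to $O(t\sqrt n)+O_t(1)$ by Kawarabayashi and Reed. Recent work, including that of Spalding-Jamieson and of Le, gives $t(\log t)^{O(1)}\sqrt n$. The best such bound I recall is $O(t\sqrt{n\log t})$.

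These methods also improve [JLS]. The flow method of Biswal, Lee and Rao [BLR], combined with the decompositions of Conroy and Filtser [CF], gives edge separators of size $t(\log t)^{O(1)}(\sum_v\deg(v)^2)^{1/2}$. Hence
$$f(t)\le t^{3/2}(\log t)^{O(1)}.$$
I know of no better exponent, and take this as the bound to beat. Removing every logarithm from that argument would still leave the exponent $3/2$, since $\sum_v\deg(v)^2$ can have order $t\Delta n$, as in $K_{t-2,n}$.

**New result.** We determine the correct exponent of $t$.

**Theorem 1.** For $t\ge3$, every weighted $K_t$-minor-free graph with $n$ vertices and maximum degree $\Delta$ has a balanced edge separator of size
$$O\big(t(\log t)^{9/2}\sqrt{\Delta n}\big).$$
Moreover, $f(t)=\Omega(t\sqrt{\log t})$. Thus $f(t)=t^{1+o(1)}$.

**Corollary 2.** The cutwidth of such a graph, and the pathwidth and treewidth of its line graph, are $O(t(\log t)^{9/2}\sqrt{\Delta n})$. For $n\ge 2$, its isoperimetric number is $O(t(\log t)^{9/2}\sqrt{\Delta/n})$.

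The upper bound is the contribution; the lower bound is a standard random graph example. A gap of $(\log t)^4$ remains. I do not improve the product structure theorem of [JLS].

**Outline.** A graph without a small separator carries a large multicommodity flow. The method of [BLR] builds a minor from random flow paths, spending one path per edge of the minor. We show that if the paths collide too often, then a suitably optimized flow has access to a subgraph of large average degree. We use the paths to merge pieces of this subgraph, so that each path pays for many edges. Krivelevich and Nenadov [KN] obtained a related gain from large degrees in edge expanders.

## 2. Tools and reduction to routings

Put $L=\log_2t$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants. Besides Menger's theorem, the minimax theorem and McDiarmid's inequality, the upper bound uses two results.

**Density (Kostochka [K], Thomason [T]).** There is $d=O(t\sqrt L)$, with $d\ge1$, such that every $K_t$-minor-free graph has average degree at most $d$.

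**Decomposition ([CF]).** There is $\beta=O(L)$, with $\beta\geq1$, such that the following holds. Every $K_t$-minor-free graph with nonnegative edge lengths $\ell$ has, for every $R>0$, a random vertex partition in which every part has diameter at most $R$ and each edge $e$ is cut with probability at most $\beta\ell(e)/R$. Distances are measured in the whole graph.

Until Section 8, $G$ is $K_t$-minor-free, has at most $n$ vertices, and has maximum degree at most $\Delta$, where $1\le\Delta\le n$.

A *routing* of a connected graph $G$ consists of a distribution $\pi$ on $V(G)$ and, for each ordered pair $a,b$, a distribution $\mu_{ab}$ on $a$–$b$ paths. Its random path $P$ is obtained by drawing $a,b$ independently from $\pi$ and then drawing $P$ from $\mu_{ab}$. A path of positive probability is *used*. Define
$$x(e)=\Pr[e\in P],\quad c(v)=\Pr[v\in P],\quad \sigma=\sum_vc(v)^2,\quad \kappa=\max_v c(v).$$
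We extend $x$ and $c$ additively to sets, and write $c(Q)=c(V(Q))$ for a path $Q$. The path $P$ meets a fixed set $S$ with probability at most $c(S)$. Two independent copies of $P$ therefore meet with probability at most $\mathbb E\,c(P)=\sigma$.

We have $\pi(v)\le c(v)$, and $P$ is the one-vertex path $v$ with probability $\pi(v)^2$. So if $\pi(v)\le\frac12$, then
$$c(v)/2\le\sum_{e\ni v}x(e)\le2c(v).\tag{1}$$

A *$K$-routing* is a routing with $x(e)\le1/K$ for all $e$ and $\kappa\le\Delta/K$. If $K\ge2\Delta$, then (1) holds at every vertex, and
$$\sum_vc(v)\le 2dn/K.\tag{2}$$

**Theorem 3.** If $G$ has a $K$-routing, then $K\lesssim dL^3\sqrt{\Delta n}$.

We first deduce the separator bound by the standard flow–cut argument of Leighton–Rao, Klein–Plotkin–Rao and Rabinovich. Write $\partial S$ for the set of edges leaving $S$.

**Proposition 4.** There is $T=O(dL^4\sqrt{\Delta n})$ such that, for every distribution $\pi$ on $V(G)$ with all values at most $\frac12$, some set $S$ satisfies $0<\pi(S)\le\frac12$ and $|\partial S|\le T\pi(S)$.

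*Proof.* Suppose the conclusion fails for some $T>0$. Then $\pi$ is supported on one component, to which we restrict. Take nonnegative edge lengths of total 1, and let $\rho=\mathbb E\operatorname{dist}(a,b)$ for independent $a,b\sim\pi$. We claim that $\rho\le4\beta/T$, and may assume $\rho>0$.

Suppose a set $X$ of diameter at most $\rho/2$ has $\pi(X)\ge\frac12$. Then $g=\operatorname{dist}(\cdot,X)$ has mean at least $\rho/4$, so
$$1\ge\int_0^\infty|\partial\{g>s\}|\,ds\ge T\rho/4.$$
Otherwise, take the random partition with $R=\rho/2$. All its parts have measure below $\frac12$, so it cuts at least $T/2$ edges. It cuts at most $2\beta/\rho$ edges in expectation. This proves the claim.

By minimax, there is a routing with distribution $\pi$ and $x(e)\le4\beta/T$ for all $e$. By (1), it is a $T/(8\beta)$-routing. Now apply Theorem 3. ∎

*Proof of the upper bound in Theorem 1.* Isolate the at most three vertices of weight above $\frac14$, and let $U$ be the set of remaining vertices. While $w(U)>\frac12$, apply Proposition 4 to $G[U]$ with $\pi=w/w(U)$. Cut off the resulting set $S$ and remove it from $U$. This set has weight at most $\frac12$ and costs at most $2Tw(S)$ edges. In total we delete at most $2T+3\Delta$ edges, and $\Delta\le\sqrt{\Delta n}$. ∎

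Sections 3–7 prove Theorem 3.

## 3. Sampling a minor

The following construction is a version of the sampling argument in [BLR]. Fix a routing, a set $X\subseteq V(G)$, and a bipartite multigraph $B$ whose two sides are called *ports* and *centres*.

Draw independent vertices $a_u,a_e\sim\pi$ for all $u\in V(B)$ and $e\in E(B)$. Given these, independently draw $P_{e,u}\sim\mu_{a_ea_u}$ for each end $u$ of each edge $e$. Call $e$ *spoiled* if any of the following holds:

- One of its paths $P_{e,u}$ meets a path $P_{e',u'}$ with $e'\ne e$ and $u'\ne u$.
- $a_v\in P_{e,u}$, where $u$ is the port and $v$ is the centre of $e$.
- One of its two paths meets $X$.

Each intersection in the first two conditions involves independent objects and has probability at most $\sigma$. Thus
$$\Pr[e\text{ is spoiled}]\le4|E(B)|\sigma+2\Pr[P\cap X\ne\emptyset].\tag{3}$$

For each unspoiled edge $e$, with port $u$ and centre $v$, put all vertices of $P_{e,u}$ into a set $Y_u$. Put into $Y_v$ the segment of $P_{e,v}$ that starts at $a_v$ and stops just before first meeting $P_{e,u}$.

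The nonempty sets $Y_u$, for $u\in V(B)$, are connected, pairwise disjoint and disjoint from $X$. Each contains $a_u$ and lies in $\bigcup_{e\ni u}P_{e,u}$. The two sets corresponding to an unspoiled edge are adjacent. So the unspoiled edges form a minor of $G-X$.

**Lemma 5.** Every routing has $\sigma\ge1/(72d^2)$.

*Proof.* Otherwise take $X=\emptyset$ and $B=K_{g,g}$, with $g=\lfloor2d\rfloor+1\le3d$. By (3), some outcome has at least $g^2/2$ unspoiled edges. They form a minor of average degree at least $g/2>d$. ∎

## 4. Making the routing geodesic

Put $\Lambda=2(L+2)\sigma$, so that $\Lambda\le6L\sigma$. Call a routing *geodesic* if there are edge lengths $\ell$ such that:

- **(G1)** $\ell(uv)\ge c(u)+c(v)$ for every edge $uv$.
- **(G2)** Every used path $Q$ is $\ell$-shortest and has $c(Q)\le\Lambda$.
- **(G3)** $\sum_ex(e)\ell(e)\le\Lambda$.

In particular, a geodesic routing has $\kappa\le\Lambda$.

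**Lemma 6.** If $G$ has a $K_0$-routing with $K_0\ge2\sqrt{\Delta n}$, then it has a geodesic $K$-routing with $K\gtrsim K_0$.

*Proof.* For any routing, let $y$ be the vector with coordinates $x(e)$ and $c(v)/\Delta$. Choose an even integer $q$ so large that $\|y\|_q\le2\|y\|_\infty$ for all vectors of this dimension. By compactness, some routing minimizes
$$\Phi=\ln\sigma+L\ln\|y\|_q,$$
where both $\pi$ and the $\mu_{ab}$ may vary.

By (2), the given routing has $\sigma\le2d\Delta n/K_0^2\le d$. By Lemma 5, the minimizer therefore satisfies
$$\|y\|_\infty\le(72d^3)^{1/L}\cdot2/K_0\lesssim1/K_0.$$
It remains to show that the minimizer is geodesic.

Regard $\Phi$ as a function of the variables $c(v)$ and $x(e)$. At the minimizer, put
$$\lambda(v)=\sigma\frac{\partial\Phi}{\partial c(v)}\ge2c(v),\qquad\lambda(e)=\sigma\frac{\partial\Phi}{\partial x(e)}\ge0.$$
Let $\lambda(Q)$ be the sum of $\lambda$ over the vertices and edges of a path $Q$. Euler's identity for homogeneous functions gives $\mathbb E\lambda(P)=(L+2)\sigma=\Lambda/2$.

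Under a perturbation of the routing, the derivative of $\Phi$ is $1/\sigma$ times the derivative of $\mathbb E\lambda(P)$ with $\lambda$ held fixed. Perturbing $\mu_{ab}$ shows that every used $a$–$b$ path attains the minimum $\lambda$-length $\rho(a,b)$ of an $a$–$b$ path.

If $\pi(a)>0$, we may also replace $\pi$ by $\pi+s(\mathbf 1_a-\pi)$, for small $s$ of either sign. The derivative must vanish, so $\sum_b\pi(b)\rho(a,b)=\Lambda/2$. Averaging the inequality $\rho(a,a')\le\rho(a,b)+\rho(b,a')$ over $b\sim\pi$ shows that every used path has $\lambda$-length at most $\Lambda$.

Set $\ell(uv)=\lambda(uv)+(\lambda(u)+\lambda(v))/2$. Every $a$–$b$ path $Q$ satisfies $\ell(Q)=\lambda(Q)-(\lambda(a)+\lambda(b))/2$. Properties (G1)–(G3) follow. ∎

## 5. A dense subgraph accessible to the routing

Draw $b_0,b_1,b_2,b_3$ independently from $\pi$. Given these, independently draw $P_j\sim\mu_{b_{j-1}b_j}$ for $j=1,2,3$. A vertex $v\in X$ with $c(v)>0$ is *$\varepsilon$-exposed in $X$* if
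$$\Pr\big[(P_1\cup P_2\cup P_3)\cap X\ne\{v\}\ \big|\ v\in P_1\big]\le\varepsilon.$$

**Lemma 7.** Let $0<\varepsilon<1$. Consider a geodesic $K$-routing with $K\ge CdL^3\sqrt{\Delta n}$, where $C$ is sufficiently large in terms of $\varepsilon$. Then there are a subgraph $H$ of $G$ with vertex set $X$, and numbers $D$ and $0<\delta\le\kappa$, such that:

1. $H$ has maximum degree at most $D$ and at least $D|X|/72$ edges.
2. Every edge of $H$ has an end $v$ that is $\varepsilon$-exposed in $X$ and has $c(v)\ge\delta$.
3. $D\gtrsim\varepsilon\sigma K/(L^3\delta n)$ and $|X|\gtrsim\varepsilon/(L^2\delta)$.

*Proof.* **Choosing a scale.** Put $\tau=16\Lambda/\sigma=O(L)$. Call $v$ *good* if
$$\sum_{e\ni v}x(e)\ell(e)\le\tau c(v)^2/4.$$
By (G3), the other vertices contribute at most $\sigma/2$ to $\sum_v c(v)^2$. By (2), vertices with $c(v)\le\sigma K/(8dn)$ contribute at most $\sigma/4$.

The ratio of $\Delta/K$ to this threshold is $O(d^3)$, by Lemma 5. The remaining values of $c$ thus lie in $O(L)$ dyadic intervals. So there are $\delta\le\kappa$ and a set $A$ of good vertices with
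$$\delta\le c(v)<2\delta\quad(v\in A),\qquad |A|\delta^2\gtrsim\sigma/L.\tag{4}$$

**Localizing.** At $v\in A$, edges longer than $\tau c(v)$ have total $x$-weight at most $c(v)/4$. By (1), the edges that meet $A$ and have length at most $2\tau\delta$ have total weight at least $|A|\delta/8$.

Apply the decomposition theorem with $R=4\beta\tau\delta=O(L^2\delta)$. Fix a partition for which at least half this weight is uncut, and keep only those uncut edges.

Repeatedly delete a vertex of $A$ of weighted degree below $\delta/64$, or any vertex of weighted degree below $|A|\delta/(64n)$. This loses weight at most $|A|\delta/32$. The resulting graph $F$ has total weight $W\ge|A|\delta/32$.

Let $\omega(v)\le2c(v)$ be the weighted degree in $F$, with $\omega=0$ outside $F$. Put $\xi=K|A|\delta^2/(2^{12}n)$. Every edge $uv$ of $F$ meets $A$ and has $x(uv)\le1/K$, so
$$\xi x(uv)\le\omega(u)\omega(v).\tag{5}$$

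Put $R'=\min(R,\Lambda)$. By (G1) and (G2), every vertex of $F$ has $c(v)\le R'$. If a used path has at least two vertices in a part $S$, its segment between the first and last such vertices has length at most $R$. Hence, again by (G1) and (G2),
$$\omega(Q\cap S)\le2R'\quad\text{for every used path $Q$ and every part $S$.}\tag{6}$$

**Sampling.** Put $p=R'/\Lambda$, $\eta=\varepsilon/(144R')$, $s=\eta\xi$ and $N=2p\eta W$. By (4),
$$s\gtrsim\frac{\varepsilon\sigma K}{L^3\delta n},\qquad N\gtrsim\frac{\varepsilon}{L^2\delta}.\tag{7}$$
Lemma 5 and $\delta\le\Delta/K$ give $s\ge1$ when $C$ is large.

Make the following choices independently:

- Activate each part with probability $p$.
- Put each vertex $v$ of an active part into $X$ with probability $\eta\omega(v)\le1$.
- Retain each edge $uv$ of $F[X]$ with probability $\xi x(uv)/(\omega(u)\omega(v))$, which is at most 1 by (5).

Then $\mathbb E|X|=N$. An edge $e$ of $F$ is retained with overall probability $p\eta^2\xi x(e)$, so the expected number of retained edges is $Ns/2$.

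Given that $uv$ is retained, the expected number of other retained edges at each of its ends is at most $s$. By Markov's inequality, each end has degree above $9s$ with probability at most $\frac18$. Thus the expected number of retained edges with such an end is at most $Ns/8$.

Next fix $v\in A\cap V(F)$, lying in a part $S$. Choose an $F$-neighbour $u$ with probability $x(uv)/\omega(v)$, and run the sampling conditioned on $uv$ being retained. By (5) and $s\ge1$, we have $x(uv)/\omega(v)\le\eta\omega(u)$. For any fixed union $Q$ of three used paths, (6) and (G2) therefore give
$$\mathbb E|(Q\cap X)\setminus\{v\}|\le2\eta\,\omega(Q\cap S)+p\eta\,\omega(Q)\le12\eta R'+6p\eta\Lambda=\varepsilon/8.$$
The first term covers both the chosen vertex $u$ and the other vertices of $S$.

Average over $Q=P_1\cup P_2\cup P_3$ conditioned on $v\in P_1$. By Markov's inequality, $v$ fails to be $\varepsilon$-exposed with probability at most $\frac18$ in this experiment. Thus, in the original sampling, the expected number of retained edges meeting a non-exposed vertex of $A$ is at most
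$$\tfrac18\sum_vp\eta^2\xi\omega(v)=Ns/8.$$

Delete both kinds of bad edges to obtain $H$, still on vertex set $X$. Then $\mathbb E|E(H)|\ge Ns/4$, so some outcome has $|E(H)|\ge s(|X|+N)/8$. Put $D=9s$. Statements 1 and 2 hold, and $|X|\ge2|E(H)|/D\ge N/36$. Statement 3 follows from (7). ∎

## 6. Compressing the dense subgraph

We need a minor of $H$ with a prescribed bound on its order and with many exposed vertices in every branch set.

**Lemma 8.** Let $0<\gamma\le1$, and let $p,m$ be positive integers. Let a graph have at most $N$ vertices and maximum degree at most $D$. Suppose it has disjoint connected sets $Z_1,\dots,Z_k$ of size $p$, with $k\ge\gamma N/p$. Suppose also that, for each $i$, there is a set $E_i$ of at least $\gamma pD$ oriented edges with tails in $Z_i$, and that each vertex is the head of at most $m$ members of $E_i$.

Then, for every positive integer $r\le\gamma^2D/(6m)$, there is a minor with $k$ branch sets $Y_i\supseteq Z_i$, maximum degree at most $r$, and at least $\gamma^2kr/48$ edges.

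*Proof.* Put $b=\lceil2p/\gamma\rceil\le3p/\gamma$, and start with $Y_i=Z_i$. While some $Y_i$ of size below $b$ has a neighbour outside all the sets, add that neighbour to $Y_i$. At most $N/b\le k/2$ sets reach size $b$.

In the graph of adjacencies between the $Y_i$, take an edge-maximal spanning subgraph $J$ of maximum degree at most $r$. Call a set *saturated* if its degree in $J$ is $r$, and let $u$ be the number of saturated sets. It suffices to prove $u\ge\gamma^2k/24$, so assume $u<k/4$.

At least $k/4$ sets $Y_i$ are unsaturated and have size below $b$. For such an $i$, every head of an edge of $E_i$ lies in $Y_i$, in a $J$-neighbour of $Y_i$, or in a saturated set. The first two possibilities account for at most $rbm\le\gamma pD/2$ edges. Therefore $ubD\ge(k/4)\gamma pD/2$, as required. ∎

We also use Mader's observation: *for an integer $i\ge1$, a graph of average degree at least $2i$ has a minor with at most $2i$ vertices and minimum degree at least $i$.* To see this, take a minor-minimal nonempty graph with $|E|\ge i|V|$. Equality holds, no vertex is isolated, and every edge lies in at least $i$ triangles. Now take the neighbourhood of a vertex of degree at most $2i$.

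The dichotomy in the next proof is in the spirit of the density increment arguments of Norin, Postle and Song.

**Lemma 9.** There is an absolute constant $\alpha\in(0,1)$ with the following property. Let $H$ have $N$ vertices, maximum degree at most $D$, at least $DN/72$ edges, and a vertex cover $A$. Let $h,r,M$ be positive integers with
$$1/\alpha\le r\le M\le\alpha N/h,\qquad r\le\alpha D/h.$$
Then $H$ has a minor with at most $M$ vertices, maximum degree at most $r$, and at least $\alpha Mr$ edges, in which every branch set contains at least $h$ vertices of $A$.

*Proof.* We take $\alpha$ sufficiently small throughout.

**Step 1: large branch sets.** By deleting vertices of small degree, pass to a subgraph with minimum degree at least $D/144$ and at least $DN/144$ edges. In it, take a maximal family of disjoint stars, each having $h$ leaves, all in $A$. Let $k$ be their number.

Since $A$ is a vertex cover, at most $hN\le DN/288$ edges avoid these stars. Hence $k\ge N/(288(h+1))\ge M$.

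Apply Lemma 8 with $p=m=h+1$ and $\gamma=1/288$, taking for $E_i$ all oriented edges with tail in the $i$th star. We obtain a minor $J_1$ with $k$ vertices, maximum degree at most $r$, and at least $4\gamma_1kr$ edges, for an absolute constant $\gamma_1>0$. Each branch set contains at least $h$ vertices of $A$. This property passes to further minors.

**Step 2: few branch sets.** Now put $p=\lceil k/M\rceil\le2k/M$. We remove disjoint sets from $J_1$ until at least $2\gamma_1k$ vertices have been removed. Until then, the remainder has at least $2\gamma_1kr$ edges, so it has a subgraph $J'$ of minimum degree at least $2\gamma_1r$.

Work in $J'$ and start with a one-vertex set $Z$. While $|Z|<p$, add to $Z$ a vertex of its closed neighbourhood $N[Z]$ that has at least $\gamma_1r$ neighbours outside $N[Z]$, if one exists. There are two outcomes.

- If $Z$ reaches size $p$, it is connected and contains the tails of at least $\gamma_1pr$ oriented edges with distinct heads. Remove $Z$ and call it a *seed*.
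- Otherwise $N[Z]$ has at most $2pr$ vertices and induces minimum degree at least $\gamma_1r$. Remove $N[Z]$ and call it a *dense set*.

At the end, either the seeds or the dense sets cover at least $\gamma_1k$ vertices.

In the first case, the number of seeds is at least $\gamma_1k/p\ge\gamma_1M/2$ and at most $M$. Apply Lemma 8 to $J_1$ with $\gamma=\gamma_1$, $m=1$ and target degree $\lfloor\gamma_1^2r/6\rfloor$. This gives $\Omega(Mr)$ edges.

In the second case, there are at least $\gamma_1M/(4r)$ dense sets. By Mader's observation, each has a minor with at most $r$ vertices and $\Omega(r^2)$ edges. Take as many of these minors as possible, up to $\lfloor M/r\rfloor$. Their disjoint union has at most $M$ vertices and $\Omega(Mr)$ edges. ∎

## 7. Merging branch sets along the routing

**Lemma 10.** Let $0<\alpha<1$ and $\varepsilon=\alpha^3/10^5$. Consider a geodesic routing and integers $1\le r\le M$ with $M\Lambda\ln(4M)\le\varepsilon$.

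Let $J$ be a minor of $G[X]$ with at most $M$ vertices, maximum degree at most $r$, and at least $\alpha Mr$ edges. Suppose that each branch set $Z_i$ contains a set $A_i$ of vertices that are $\varepsilon$-exposed in $X$, with $c(A_i)\ge4\kappa$. Then $d\ge\alpha\sqrt{Mr}/36$.

*Proof.* We will link the sets $Z_i$ to ports using Menger's theorem. This gives no control over which set reaches which port, so we first construct a bipartite multigraph that works for every assignment.

**Step 1: the multigraph.** Take $4M$ ports and $g=\lceil8\sqrt{Mr}\rceil$ centres. Give each port $z=\lceil33\alpha^{-2}\ln(4M)\rceil$ edges to independent uniformly random centres. Call the result $B$.

Given an injection $\phi$ from $V(J)$ to the ports, let each $i\in V(J)$ independently choose a uniformly random edge at $\phi(i)$. Colour $i$ with the centre of that edge. Let $\Psi(B,\phi)$ be the expected number, over these choices, of distinct two-element sets of colours appearing on edges of $J$.

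For fixed $\phi$ and random $B$, the colours are independent and uniform. An edge of $J$ is monochromatic, or shares its colour set with another edge, with probability at most
$$\frac1g+\frac{2r}g+\frac{Mr}{g^2}\le\frac12.$$
So $\mathbb E_B\Psi(B,\phi)\ge\alpha Mr/2$. Changing the centre of one of the $4Mz$ edges changes $\Psi$ by at most $r/z$. McDiarmid's inequality gives
$$\Pr[\Psi(B,\phi)<\alpha Mr/4]\le e^{-\alpha^2Mz/32}<(4M)^{-M}.$$
We may therefore fix $B$ such that
$$\Psi(B,\phi)\ge\alpha Mr/4\quad\text{for every injection }\phi.\tag{8}$$

**Step 2: embedding it.** In the definition of exposure, $P_3$ is independent of $P_1$. Since $X$ contains two distinct exposed vertices, it follows that $\Pr[P\cap X\ne\emptyset]\le2\varepsilon$.

Apply the construction of Section 3 to $B$ and $X$. Put
$$\varepsilon_1=\varepsilon+Mz\Lambda\le35\varepsilon/\alpha^2.$$
By (3), each edge is spoiled with probability at most $16\varepsilon_1$.

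For a port $u$, let $f_u(y)$ be the probability, given $a_u$, that $y$ lies on a path drawn from $\mu_{ba_u}$ with $b\sim\pi$. Then $f_u(y)\le1$ and $\mathbb Ef_u(y)=c(y)$.

**Step 3: a fractional linkage.** For each $i\in V(J)$ and each port $u$, distribute $1/(4M)$ units of flow according to the following random walk.

Choose $v\in A_i$ with probability $c(v)/c(A_i)$. Draw $P_1$ and $P_2$ as in Section 5, conditioned on $v\in P_1$, and draw $P_3\sim\mu_{b_2a_u}$. Walk from $v$ along $P_1$ to $b_1$, and then along $P_2$ and $P_3$ to $a_u$.

Write $Q=P_1\cup P_2\cup P_3$. Discard the walk if any of the following holds:

- **(a)** $Q\cap X\ne\{v\}$.
- **(b)** All edges at $u$ are spoiled.
- **(c)** $Q$ meets a path $P_{e,u'}$ with $u'\in V(B)\setminus\{u\}$.
- **(d)** $\sum_{y\in P_3}\sum_{u'\ne u}f_{u'}(y)>1$, where $u'$ ranges over the ports.

We bound these probabilities over both the embedding and the walk. Event (a) has probability at most $\varepsilon$, and (b) at most $16\varepsilon_1$. Each of the at most $8Mz$ paths in (c) is independent of $Q$, and $c(Q)\le3\Lambda$. So (c) has probability at most $24Mz\Lambda$. Independence and Markov's inequality bound the probability of (d) by $4M\Lambda$.

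The expected discarded flow is thus at most $44\varepsilon_1M$. Fix an embedding for which
$$\text{discarded flow}+\frac{\text{number of spoiled edges}}z\le108\varepsilon_1M\le\frac{\alpha M}8.\tag{9}$$

**Step 4: disjoint links.** The *load* of a vertex $y$ is the total flow on surviving walks that contain it. For $j=1,2$, condition (a) shows that the paths $P_j$ contribute at most
$$\sum_i\sum_{v\in A_i}\frac{\Pr[y\in P_j,\ P_1\cap X=\{v\}]}{c(A_i)}\le\frac{c(y)}{4\kappa}\le\frac14.$$
These probabilities refer to the unconditioned experiment of Section 5, in which the displayed events are disjoint.

The paths $P_3$ contribute at most $\frac14\sum_uf_u(y)$. If they contribute anything, then (d) gives $\sum_uf_u(y)\le2$. So every load is at most 1.

Delete the centre sets $Y_v$. Contract each $Z_i$ and each nonempty port set $Y_u$. By (a)–(c), a surviving walk joins its own $Z_i$ to its own $Y_u$ and avoids all other contracted or deleted sets. So the contracted vertices also have load at most 1.

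Any vertex set meeting all paths from the $Z_i$ to the port sets therefore has size at least the surviving flow. By Menger's theorem, there are at least that many disjoint paths between these two families, internally avoiding both. The number of unlinked sets $Z_i$ is thus at most the discarded flow.

**Step 5: merging.** Extend the assignment given by these paths to an injection $\phi$, and colour $J$ as in Step 1. Call $i$ *successful* if $Z_i$ is linked and its chosen edge of $B$ is unspoiled. By (9), at most $\alpha M/8$ vertices are unsuccessful in expectation. Deleting one vertex loses at most $r$ colour pairs. By (8), some outcome has at least $\alpha Mr/8$ distinct colour pairs on edges between successful vertices.

For each successful $i$, add $Z_i$, its linking path and $Y_{\phi(i)}$ to the centre set of its colour. The resulting sets are connected and disjoint. They form a minor with at most $g\le9\sqrt{Mr}$ vertices and at least $\alpha Mr/8$ edges. Its average degree is at least $\alpha\sqrt{Mr}/36$. ∎

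*Proof of Theorem 3.* Take $\alpha$ from Lemma 9 and put $\varepsilon=\alpha^3/10^5$. Both are absolute constants. By Lemma 6, it suffices to rule out a geodesic $K$-routing with $K\ge CdL^3\sqrt{\Delta n}$, for a sufficiently large absolute constant $C$.

Take $H,X,D,\delta$ from Lemma 7. The exposed vertices with $c(v)\ge\delta$ form a vertex cover $A$ of $H$. Put $h=\lceil4\kappa/\delta\rceil\le5\kappa/\delta$. Since $\kappa\le\Delta/K$ and $\kappa\le\Lambda\le6L\sigma$,
$$\frac Dh\gtrsim\frac{\sigma K^2}{L^3\Delta n},\qquad\frac{|X|}h\gtrsim\frac1{L^3\sigma}.$$
For a sufficiently small absolute constant $\gamma>0$, independent of $C$, we therefore have
$$r_0:=\frac{\gamma\sigma K^2}{L^3\Delta n}\le\frac{\alpha D}h,\qquad M_0:=\frac\gamma{L^3\sigma}\le\frac{\alpha|X|}h.$$
In their product, $\sigma$ cancels:
$$M_0r_0=\frac{\gamma^2K^2}{L^6\Delta n}\ge\gamma^2C^2d^2.\tag{10}$$

Lemma 5 gives $r_0\ge\gamma C^2/72$. Also $r_0\le D\le36d$, because $H$ has average degree at least $D/36$. Together with (10), these bounds show that, for large $C$, the integers $r=\lfloor r_0\rfloor$ and $M=\lfloor M_0\rfloor$ satisfy $1/\alpha\le r\le M$.

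Lemma 9 now supplies a minor as required in Lemma 10, since $h\delta\ge4\kappa$. Moreover, $M\le72d^2$ by Lemma 5, so
$$M\Lambda\ln(4M)\le6\gamma L^{-2}\ln(288d^2)\le\varepsilon,$$
provided $\gamma$ was chosen small enough. Lemma 10 and (10) give $d\ge\alpha\gamma Cd/72$. This is false for large $C$. ∎

## 8. The lower bound and Corollary 2

*Proof of the lower bound in Theorem 1.* By [BCE], the largest complete minor of $G(n,\frac12)$ has order $(1+o(1))n/\sqrt{\log_2n}$ with high probability. For large $t$ and $n=\lfloor\frac12t\sqrt L\rfloor$, this graph is therefore $K_t$-minor-free with high probability.

By Chernoff's inequality and a union bound, with high probability every bipartition with both sides of size at least $n/3$ is crossed by at least $n^2/10$ edges. For uniform weights, the components left by a balanced edge separator can be grouped into such a bipartition. Since $\sqrt{\Delta n}\le n$, we get $f(t)\ge n/10$. ∎

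*Proof of Corollary 2.* Delete a balanced edge separator for uniform weights, order each component recursively, and concatenate the orders. Each gap of the resulting order $v_1,\dots,v_n$ is crossed by at most
$$k=f(t)\sum_{j\ge0}\sqrt{\Delta n/2^j}=O(f(t)\sqrt{\Delta n})$$
edges. This bounds the cutwidth.

The bags $\{v_av_b\in E(G):a\le i\le b\}$, for $i=1,\dots,n$, form a path-decomposition of the line graph. Each has size at most $k+\Delta$.

The isoperimetric bound is Proposition 4 with $\pi$ uniform. ∎

## References

- [BCE] B. Bollobás, P. Catlin, P. Erdős, *Hadwiger's conjecture is true for almost every graph*, European J. Combin., 1980.
- [BLR] P. Biswal, J. R. Lee, S. Rao, *Eigenvalue bounds, spectral partitioning, and metrical deformations via flows*, J. ACM, 2010.
- [CF] J. Conroy, A. Filtser, *How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs*, STOC 2025.
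- [JLS] G. Joret, W. Lochet, M. T. Seweryn, *Edge separators for graphs excluding a minor*, arXiv, 2022.
- [K] A. Kostochka, *Lower bound of the Hadwiger number of graphs by their average degree*, Combinatorica, 1984.
- [KN] M. Krivelevich, R. Nenadov, *Complete minors in graphs without sparse cuts*, Int. Math. Res. Not., 2021.
- [T] A. Thomason, *An extremal function for contractions of graphs*, Math. Proc. Cambridge Philos. Soc., 1984.
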